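\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, enumitem}

\newcommand \on{\overline{\nabla}}
\newcommand \tM{\overline{M}}
\newcommand \tR{\overline{R}}
\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \cC{\mathcal{C}}
\newcommand \cK{\mathcal{K}}
\newcommand \cB{\mathcal{B}}
\newcommand \Rea{\operatorname{Re}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Hypersurfaces of Hermitian symmetric spaces]{Einstein complex hypersurfaces and contact hypersurfaces of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 53C35, 53B25; Secondary 32M15, 53C55}
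\keywords{Hermitian symmetric space, Einstein hypersurface, contact hypersurface, Jordan triple system}

\begin{abstract}
We extend the theorem of Smyth and Chern on Einstein complex hypersurfaces to all irreducible Hermitian symmetric spaces. In rank at least two, such a hypersurface is a totally geodesic quadric, or one of two kinds of homogeneous hyperplane sections, or a level set of the first or the second principal minor in a tube domain. We also solve the problem of Berndt and Suh of classifying contact hypersurfaces in these spaces: they are tubes around real forms of rank one, tubes around a complex hypersurface of the Lie ball, and horospheres centred on the Shilov boundary. Both classifications are local. It follows that Levi-flat Hopf hypersurfaces exist, in rank at least two, precisely in the tube domains.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper deals with two classes of hypersurfaces of Hermitian symmetric spaces which turn out to obey the same equation. The first consists of the complex hypersurfaces whose induced metric is Einstein. By the theorem of Smyth \cite{Smy}, proved locally by Chern \cite{Che}, such a hypersurface of a complex space form is either totally geodesic or a part of the standard quadric in $\bc P^n$. This was later extended to codimension two \cite{Tsu} and, for non-positive curvature, to any codimension \cite{Ume}; for recent work on submanifolds of $\bc P^n$ see \cite{CL} and its bibliography.

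Less is known when the rank of the ambient space is greater than one. \emph{Real} Einstein hypersurfaces of irreducible symmetric spaces are classified in \cite{NP}. Closed complex hypersurfaces of spaces of compact type were studied by Sakane \cite{Sak} and Kimura \cite{Kim}, who found the examples in cases \eqref{it:sp} and \eqref{it:f4} of Theorem~\ref{t:ein} below. In the non-compact case, Mok \cite{Mok} discovered holomorphic isometric embeddings of complex balls which are not totally geodesic. Those whose image is a hypersurface of a Lie ball fall into two congruence classes \cite{UWZ,XY}.

\medskip

We ask for all Einstein complex hypersurfaces, with no assumption on their completeness or on their intrinsic geometry. It turns out that both embeddings of the ball have counterparts in every tube domain (the terminology is explained in Section~\ref{s:pre} and in \cite{FK}).

\begin{example} \label{ex:minor}
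Let $A$ be a simple Euclidean Jordan algebra of rank $r \ge 2$ with unit $e$ and symmetric cone $\Omega$, and let $\tM=A+i\Omega$. Let $\Delta_1, \Delta_2$ be the first two principal minors, and put
\[
  \Sigma_d=\{z \in \tM \, | \, \Delta_d(z)=i\}, \qquad d=1,2.
\]
For the Siegel upper half-space, these are $z_{11}=i$ and $z_{11}z_{22}-z_{12}^2=i$.

The triangular group acts transitively on $\Omega$ and multiplies $\Delta_d$ by positive constants \cite[Chapter~VI]{FK}, so it is enough to compute $\arg \Delta_d$ and $d \log \Delta_d$ at the points $x+ie$. The minor $\Delta_d$ is the determinant of the projection to a subalgebra of rank $d$. Let $\sum_{j \le d} \cot \theta_j \, e_j$, $\theta_j \in (0,\pi)$, be the spectral decomposition of the projection of $x$. Then $\arg \Delta_d = \sum_j \theta_j$, and the vector dual to $d\log \Delta_d$ is a constant multiple of $\sum_j e^{i\theta_j} \sin \theta_j \, e_j$. If $d \le 2$ and $\arg \Delta_d = \frac{\pi}{2}$, then $\sum_j \sin^2 \theta_j=1$.

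So $\|d\Delta_d\|$ is a nonzero constant on $\Sigma_d$. Hence the normal bundle of $\Sigma_d$ is flat and $\Sigma_d$ is Einstein (see \eqref{eq:ein} below). The unit normal of $\Sigma_1$ has a single nonzero spectral value. That of $\Sigma_2$ has the nonzero spectral values $\sin \theta_1, \cos \theta_1$, where $\theta_1$ runs through $(0,\frac{\pi}{2})$; in particular, $\Sigma_2$ is not an orbit of a group of isometries of $\tM$.
\end{example}

Denote by $Q^n$ the complex quadric, by $Q^{n*}$ its non-compact dual (the Lie ball), and by $\mathrm{EIII}$ the space $\mathrm{E}_6/\mathrm{Spin}(10)\mathrm{U}(1)$.

\begin{theorem} \label{t:ein}
Let $\tM$ be an irreducible Hermitian symmetric space of rank at least two. A connected complex hypersurface $M \subset \tM$ is Einstein if and only if it is congruent to an open subset of one of the following.
\begin{enumerate}[label=\emph{(\arabic*)},ref=\arabic*]
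  \item \label{it:tg} The totally geodesic $Q^{n-1} \subset Q^n$ or $Q^{n-1*} \subset Q^{n*}$.
  \item \label{it:sp} The symplectic Grassmannian $\mathrm{Sp}(l)/\mathrm{U}(2)\mathrm{Sp}(l-2) \subset G_2(\bc^{2l})$, $l \ge 3$.
  \item \label{it:f4} The hyperplane section $\mathrm{F}_4/\mathrm{Spin}(7)\mathrm{U}(1) \subset \mathrm{EIII}$.
  \item \label{it:tube} The hypersurface $\Sigma_1$ or $\Sigma_2$ in a non-compact space of tube type, as in Example~\ref{ex:minor}.
\end{enumerate}
\end{theorem}

Thus a bounded symmetric domain of rank at least two contains an Einstein complex hypersurface exactly when it is of tube type.

\medskip

The second part of the paper concerns real hypersurfaces. Let $S$ be the shape operator of a real hypersurface of a K\"ahler manifold, and $\phi$ the tangential part of the complex structure. The hypersurface is called \emph{contact} if
\begin{equation} \label{eq:contact}
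  S\phi+\phi S=2\rho\phi
\end{equation}
for a nowhere vanishing function $\rho$. This means that the differential of its natural $1$-form is a nonzero multiple of the K\"ahler form. In complex dimension at least three, $\rho$ is constant \cite{BS1}.

Contact hypersurfaces of complex space forms were classified by Okumura, Kon and Vernon \cite{Oku,Kon,Ver}. The problem for general Hermitian symmetric spaces was raised by Berndt and Suh \cite{BS1,BS2}. It has been treated one space at a time, for the quadrics, the complex two-plane Grassmannians and their duals, usually under an additional hypothesis such as constancy of the mean curvature \cite{Suh,BLS,BS1,KS}. We give the answer in all ranks, with no such hypothesis.

\begin{theorem} \label{t:con}
Let $\tM$ be an irreducible Hermitian symmetric space of rank at least two. A connected real hypersurface $M \subset \tM$ is contact if and only if it is an open subset of one of the following.
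\begin{enumerate}[label=\emph{(\arabic*)},ref=\arabic*]
  \item \label{it:rf} A tube around a real form of rank one, that is, around $S^n \subset Q^n$, $\mathbb{H}P^{l-1} \subset G_2(\bc^{2l})$, $\mathbb{O}P^2 \subset \mathrm{EIII}$, or the non-compact dual of one of these.
  \item \label{it:cq} A tube around a totally geodesic $Q^{n-1*} \subset Q^{n*}$.
  \item \label{it:horo} A horosphere in a space of non-compact type whose normal vector is a multiple of a maximal tripotent.
\end{enumerate}
\end{theorem}

The horospheres in \eqref{it:horo} are those centred on the Shilov boundary. They are the level sets of the K\"ahler potentials of Kai and Ohsawa \cite{KO}.

When $\rho=0$, equation~\eqref{eq:contact} describes the Levi-flat Hopf hypersurfaces. Their existence in irreducible K\"ahler manifolds was studied by Berndt \cite{Ber}, who found the first examples in $Q^{n*}$.

\begin{corollary*}
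An irreducible Hermitian symmetric space of rank at least two contains a Levi-flat Hopf hypersurface if and only if it is non-compact and of tube type.
\end{corollary*}

The method is the one by which Kim, Nikolayevsky and Park \cite{KNP} determined the Einstein hypersurfaces of the Cayley plane. One obtains a quadratic equation for the shape operator, with the ambient curvature in the normal direction as the constant term. Its derivative and the Codazzi equation form an overdetermined linear system, and what survives is identified by means of Clifford modules and Jacobi fields. The new difficulty is that in higher rank the spectrum of the constant term can vary along the hypersurface, as it does on $\Sigma_2$. We control it through the spectral decomposition in the Jordan triple system of $\tM$. We also use Calabi's polarisation argument \cite{Cal}. Reducible ambient spaces are not considered.

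\section{Preliminaries}
\label{s:pre}

\subsection{Hermitian symmetric spaces}
\label{ss:hss}

The facts in this subsection can be found in \cite{Loo} and \cite{FK}. Let $\tM$ be an irreducible Hermitian symmetric space of complex dimension $n$ and rank $r \ge 2$. Put $\ve=1$ if it is compact and $\ve=-1$ otherwise. We regard a tangent space $V$ as a complex vector space with a Hermitian product $\<\cdot,\cdot\>$, linear in the first argument, whose real part is the metric. The curvature tensor is
\begin{equation} \label{eq:curv}
  \tR(x,y)z=\ve(\{xyz\}-\{yxz\}),
\end{equation}
where the \emph{triple product} $\{xyz\}$ is parallel, linear in $x,z$ and antilinear in $y$. The form $[x,y,z,w]=\<\{xyz\},w\>$ is symmetric in $x,z$ and in $y,w$, and its complex conjugate is $[y,x,w,z]$.

A \emph{tripotent} is a vector $e$ with $\{eee\}=2e$. The operator $\{ee\,\cdot\}$ has eigenspaces $V_j(e)$ with eigenvalues $j=0,1,2$. The map $x \mapsto \overline{x}=\frac12\{exe\}$ is an antilinear involution of $V_2(e)$. Its fixed space $A(e)$ is a Euclidean Jordan algebra with unit $e$ and product $\frac12\{xey\}$, and $\{wex\}=\{ewx\}$ for $w \in A(e)$, $x \in V$. We write $A'(e)$ for the orthogonal complement to $e$ in $A(e)$.

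A \emph{frame} is a system of minimal tripotents $e_1, \dots, e_r$ with $e_j \in V_0(e_i)$ for $i \ne j$. We scale the metric so that they are unit vectors. The isotropy group $K$ acts transitively on frames, and the real span of a frame is tangent to a flat. Every vector is $\sum_i s_ie_i$ for some frame, with uniquely defined \emph{spectral values} $s_1 \ge \dots \ge s_r \ge 0$. A sum of $k$ members of a frame is a tripotent of \emph{rank} $k$. It is \emph{maximal} if $k=r$, or equivalently, if $V_0(e)=0$.

A frame defines an orthogonal decomposition $V=\bigoplus V_{ij}$, $0 \le i \le j \le r$, where $V_{ji}=V_{ij}$, $V_{00}=0$, and for $1 \le i<j$ we have $V_{ii}=\bc e_i$, $\dim V_{ij}=a$, $\dim V_{0i}=b$. One has $\{V_{ij}V_{jk}V_{kl}\} \subset V_{il}$, and the products which cannot be written in this form vanish. Let $f=\sum f_ie_i$ and $g=\sum g_ie_i$ have real coefficients, and put $f_0=g_0=0$. Then for $x \in V_{ij}$,
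\begin{equation} \label{eq:peirce}
  \{fgx\}=(f_ig_i+f_jg_j)x, \qquad \{fxg\}=(f_ig_j+f_jg_i)\overline{x},
\end{equation}
where the bar refers to $e_1+\dots+e_r$, and the second product is zero on $V_{0j}$. For a unit vector $x$ it follows that $\{xxe_i\}=e_i$ if $x \in V_1(e_i)$, and that $\{xe_ix\}=e_j$ if $x=\overline{x} \in V_{ij}$, $1 \le i<j$.

The space is of \emph{tube type} if $b=0$. Otherwise $a=2$ (Grassmannians), or $(a,b)=(4,2)$ (the spaces $\mathrm{SO}(4r+2)/\mathrm{U}(2r+1)$), or $(a,b)=(6,4)$ ($\mathrm{EIII}$), and the same holds for the duals. In all cases,
\begin{equation} \label{eq:ab}
  b(b+2-a) \ge 0.
\end{equation}

If $\ve=-1$, then $\tM$ is a bounded domain in $V$ whose metric at a point $z$ is $\<\cB(z,z)^{-1}\cdot,\cdot\>$, where
\begin{equation} \label{eq:berg}
  \cB(z,w)v=v-\{zwv\}+\tfrac14\{z\{wvw\}z\}.
\end{equation}

\subsection{The normal vector}
\label{ss:normal}

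Let $N$ be a local unit normal field of a complex hypersurface $M$, or of a real hypersurface $M$ satisfying \eqref{eq:contact} with a constant $\rho$. In the former case we put $\rho=0$ and choose $N$ to be parallel in the normal bundle at the point under consideration. Let $\cC=(\bc N)^\perp \subset TM$. We denote the orthogonal projection to $\cC$ by a subscript, and the projected connection on $\cC$ by $\nabla$. For sections $x,y$ of $\cC$,
\begin{equation} \label{eq:wein}
  \on_xN=-Sx, \qquad Sx=\rho x+Tx, \qquad \on_xy=\nabla_xy+\<y,Sx\>N,
\end{equation}
where $T$ is an antilinear operator on $\cC$ with $\<Tx,y\>=\<Ty,x\>$. For $x,w \in \cC$, define
\[
  Dx=\{NNx\}_\cC, \qquad L_wx=\{wNx\}_\cC, \qquad Z=\{NNN\}_\cC .
\]
The operator $D$ is Hermitian, and $L_w^*x=\{Nwx\}_\cC$. The vector $Z$ vanishes exactly when $N$ is a multiple of a tripotent.

Grouping equal spectral values, write $N=\sum_{j=1}^d \nu_jc_j$, where $\nu_1>\dots>\nu_d>0$ and $c_j$ is a tripotent of rank $k_j$. Put $V_0=V_0(c_1+\dots+c_d)$. On an open and dense subset of $M$, the numbers $d$ and $k_j$ are locally constant, and $\nu_j$ and $c_j$ are smooth.

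\begin{lemma} \label{l:strat}
On that subset, $S$ vanishes on $V_0$ and on every $A'(c_j)$, and $x(\nu_j)=-k_j^{-1}\Rea\<Sx,c_j\>$ for $x \in \cC$.
\end{lemma}
\begin{proof}
Differentiating $\{c_jc_jc_j\}=2c_j$ we get $\on_xc_j \in iA(c_j) \oplus V_1(c_j)$. So $\on_xc_j$ is orthogonal, in the Riemannian metric, to $V_0$ and to all the spaces $A(c_l)$. Both claims follow from $-Sx=\sum_j (x(\nu_j)c_j+\nu_j\on_xc_j)$ and the symmetry of $S$.
\end{proof}

\section{Einstein complex hypersurfaces}
\label{s:ein}

\begin{proof}[Proof of Theorem~\ref{t:ein}]
Let $M$ be a complex hypersurface. By the Gauss equation, its Ricci operator is that of $\tM$ minus $2(T^2+\ve D)$. By the Ricci equation, the curvature of its normal bundle is given by $T^2+\ve D$. So $M$ is Einstein if and only if
\begin{equation} \label{eq:ein}
  T^2+\ve D=\beta
\end{equation}
for a constant $\beta$, and this holds with $\beta=0$ if and only if the normal bundle is flat.

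The hypersurfaces in the list are Einstein. For \eqref{it:tube} this is Example~\ref{ex:minor}. Those in \eqref{it:tg} are irreducible symmetric spaces or, when $n=3$, products of two isometric surfaces of constant curvature. Those in \eqref{it:sp} and \eqref{it:f4} are flag manifolds with $b_2=1$, on which every invariant K\"ahler metric is Einstein.

Conversely, assume \eqref{eq:ein}. By analyticity we may replace $M$ by any open subset. So we assume that Lemma~\ref{l:strat} applies and that $T$ has constant rank.

By \eqref{eq:curv} and \eqref{eq:wein}, the Codazzi equation is $(\nabla_yT)x-(\nabla_xT)y=\ve(\{xyN\}-\{yxN\})_\cC$. Separating the parts which are linear and antilinear in $x$, we obtain
\begin{equation} \label{eq:cod}
  (\nabla_xT)y=Q(x,y)-\ve\{xyN\}_\cC,
\end{equation}
where $\<Q(x,y),z\>$ is totally symmetric and antilinear in each argument.

We now differentiate \eqref{eq:ein}. As the triple product is parallel,
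\[
  (\nabla_xD)w=-L_{Tx}w-L_{Tx}^*w+\<w,Z\>Tx+\<w,Tx\>Z.
\]
Substitute \eqref{eq:cod} in $(\nabla_xT)Tw+T(\nabla_xT)w=-\ve(\nabla_xD)w$ and collect the terms which are antilinear in $x$. This gives
\begin{equation} \label{eq:dif}
  Q(Tw,x)=\ve\big(L_wTx+TL_w^*x-\<w,Z\>Tx\big), \qquad x,w \in \cC.
\end{equation}
Since $T$ has constant rank, $\<(\nabla_xT)y,z\>=0$ for $y,z \in \ker T$ and all $x$. So by \eqref{eq:cod},
\begin{equation} \label{eq:ker}
  Q(y,z)=0 \quad \text{and} \quad \{yNz\} \in \bc N, \qquad \text{for } y,z \in \ker T.
\end{equation}

\begin{lemma} \label{l:uniq}
Let two Einstein complex hypersurfaces have the same $N$ and $T$ at a common point, near which $T$ has constant rank on each of them. Then they coincide near that point.
\end{lemma}
\begin{proof}
By \eqref{eq:dif} and \eqref{eq:ker}, $Q$ is a function of $(N,T)$, which is smooth when the rank of $T$ is fixed. Along a geodesic $\gamma$ of the hypersurface, take $N$ parallel in the normal bundle. Then \eqref{eq:wein} and \eqref{eq:cod} form a system of ordinary differential equations for $(\gamma,\dot\gamma,N,T)$ which does not depend on the hypersurface.
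\end{proof}

It therefore suffices to find the possible pairs $(N,T)$ up to the action of $K$.

\begin{lemma} \label{l:cases}
After passing to an open subset of $M$, one of the following holds.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:a} $r=2$, $\beta=\ve$ and $N=(e_1+e_2)/\sqrt2$.
  \item \label{it:b} $\ve=-1$, $\beta=0$ and $N=e_1$.
  \item \label{it:c} $\ve=-1$, $\beta=0$ and $N=s_1e_1+s_2e_2$, where $s_1>s_2>0$ and $s_1$ is not constant. The operator $T$ preserves the spaces $W_i=V_{0i} \oplus \bigoplus_{j>2}V_{ij}$, $i=1,2$. For a suitable choice of the phase of $N$,
  \[
    Tf=2s_1s_2f \ \text{ for } f=-s_2e_1+s_1e_2, \qquad Tx=\overline{x} \ \text{ for } x \in V_{12}.
  \]
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:strat} and \eqref{eq:ein}, if $V_0 \ne 0$, then $\beta=0$.

Suppose that $s_i=s_j>0$ for some $i \ne j$. Then $y=e_i-e_j \in \ker T$ by Lemma~\ref{l:strat}. As $\{yNy\}=2s_i(e_i+e_j)$, equation~\eqref{eq:ker} gives $N=(e_i+e_j)/\sqrt2$. Then $Dy=y$, so $\beta=\ve$. Hence $V_0=0$, and we are in case~\eqref{it:a}.

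Otherwise $N=\sum_{i \le d}s_ie_i$ with $s_1>\dots>s_d>0$. If $d=1$, then $V_0 \ne 0$, so $\beta=0$. Then $T^2=-\ve$ on $V_1(e_1)$, which gives case~\eqref{it:b}.

Let $d \ge 2$. Put $u_i=2s_i^2$ and $\cK=\cC \cap \bigoplus_{i \le d}\bc e_i$. The space $\cK$ is $D$-invariant. The eigenvalues of $D$ on it are the $d-1$ distinct roots $\la$ of the equation $\sum_i u_i/(u_i-\la)=0$. The corresponding real unit eigenvector $f=\sum f_ie_i$ is given by
\begin{equation} \label{eq:f}
  f_i=\frac{\zeta s_i}{u_i-\la}, \qquad \text{where } \zeta=\<f,Z\> \ne 0.
\end{equation}

We claim that $T$ is injective on $\cK$. If not, then $Tf=0$ for one such $f$, by \eqref{eq:ein}. By \eqref{eq:ker}, $f_i^2$ does not depend on $i$. So all the $u_i$ solve an equation $(u-\la)^2=\mathrm{const} \cdot u$, and $d=2$. But then $f \perp N$ gives $s_1=s_2$, a contradiction.

By Lemma~\ref{l:strat} and this claim, $(u_1, \dots, u_d)$ is a submersion from $M$ to the open simplex $u_1>\dots>u_d>0$, $\sum u_i=2$. The other eigenvalues of $D$ are $s_i^2+s_j^2$ on $V_{ij}$ ($1 \le i<j \le d$), $s_i^2$ on $V_{0i} \oplus \bigoplus_{j>d}V_{ij}$, and $0$ on $V_0$. No two of the eigenvalues we have listed coincide identically on the simplex. So we may assume that they are pairwise distinct. Then $T$, which commutes with $D$, preserves each of these spaces, and $Tf=tf$, where $t \in \bc$ and $|t|^2=\beta-\ve\la$.

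Take $1 \le i<j \le d$ and $x \in V_{ij}$. Put $\sigma=\frac12(u_i+u_j)$, $\varpi=u_iu_j$, $p=f_is_i+f_js_j$ and $q=f_is_j+f_js_i$. From \eqref{eq:dif} and \eqref{eq:peirce},
\[
  \bar t\,Q(f,x)=\ve(2p-\zeta)Tx, \qquad Q(Tx,f)=\ve(tpx+qT\overline{x}).
\]
Replace $x$ by $Tx$ in the first equation and use the symmetry of $Q$. We get
\[
  \big((2p-\zeta)(\beta-\ve\sigma)-p(\beta-\ve\la)\big)x=\bar t q\,T\overline{x}.
\]
By \eqref{eq:f}, the numbers $p$, $2p-\zeta$ and $q$ are equal to $\varpi-\la\sigma$, $\varpi-\la^2$ and $\sqrt{\varpi}(\sigma-\la)$ respectively, multiplied by $\zeta/((u_i-\la)(u_j-\la))$. Cancelling this factor and the factor $\sigma-\la$, and then taking norms, we find
\begin{gather}
  (\beta\la-\ve\varpi)x=\bar t\sqrt{\varpi}\,T\overline{x}, \label{eq:vec} \\
  (\beta\la-\ve\varpi)^2=\varpi(\beta-\ve\la)(\beta-\ve\sigma). \label{eq:norm}
\end{gather}

Equation~\eqref{eq:norm} holds on an open subset of the simplex, and so, by analyticity, on all of it. Take $(i,j)=(1,d)$ and the smallest root $\la$; it satisfies $u_d<\la \le 2u_d$. Dividing by $u_d$ and letting $u_d \to 0$, we obtain $\beta(\beta-\frac12\ve u_1)=0$ on the face $u_d=0$.

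If $d \ge 3$, then $u_1$ varies on that face, so $\beta=0$. Then \eqref{eq:norm} gives $\la=\varpi/\sigma$ for every root, which is impossible as there are at least two roots.

So $d=2$. Then $\sigma=1$, $\la=\varpi=4s_1^2s_2^2$, and $\beta \in \{0,\ve\}$. If $\beta=\ve$, then $T=0$ on $V_{12}$. For a unit vector $x=\overline{x} \in V_{12}$ we have $\{xNx\}=s_2e_1+s_1e_2 \notin \bc N$, which contradicts \eqref{eq:ker}. Hence $\beta=0$. Then $T^2=-\ve$ on $V_{12}$, so $\ve=-1$. Multiplying $N$ and the frame by $e^{i\theta}$ multiplies $t$ by $e^{-i\theta}$, so we can take $t=2s_1s_2$. Now \eqref{eq:vec} gives $T\overline{x}=x$ on $V_{12}$.
\end{proof}

We first deal with case~\eqref{it:a}. Put $e=e_1+e_2$. By Lemma~\ref{l:strat}, $T$ vanishes on $V_2(e) \cap \cC$. If $b=0$, then $T=0$ and $\tM$ is $Q^n$ or $Q^{n*}$. As $K$ is transitive on maximal tripotents, this is case~\eqref{it:tg} of the theorem.

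Let $b>0$. On the space $V_1(e)$, of complex dimension $2b$, we have $T^2=\frac12\ve$. So $\ve=1$, and $\sqrt2\,T$ is a real structure on $V_1(e)$. For $w \in A'(e)$, the restriction of $L_w$ to $V_1(e)$ is Hermitian, and its square is $\frac14\|w\|^2$ by \eqref{eq:peirce}. By \eqref{eq:dif}, it anticommutes with $T$. Thus the operators $2iL_w$ make the fixed space of $\sqrt2\,T$ a real module of dimension $2b$ over the Clifford algebra $\mathrm{Cl}_{a+1}$.

The irreducible modules over $\mathrm{Cl}_3$, $\mathrm{Cl}_5$ and $\mathrm{Cl}_7$ have dimensions $4$, $8$ and $8$ \cite{ABS}. So the pair $(a,b)=(4,2)$ is excluded, and $b$ is even when $a=2$. This leaves $G_2(\bc^{2l})$, $l \ge 3$, and $\mathrm{EIII}$.

Real modules with isomorphic complexifications are isomorphic. Hence any two such $T$ are conjugate by a unitary operator on $V_1(e)$ commuting with all the $L_w$. These unitary operators form the group $\mathrm{U}(b)$ for the Grassmannian and the group $\mathrm{U}(1)$ for $\mathrm{EIII}$. They are induced by elements of $K$ which fix $V_2(e)$ pointwise: by a change of basis in the last $b$ columns of a $2 \times (b+2)$ matrix, and by $\exp(i\theta(2-\{ee\,\cdot\}))$, respectively. By Lemma~\ref{l:uniq}, each of these spaces contains at most one Einstein complex hypersurface, up to local congruence. This gives cases \eqref{it:sp} and \eqref{it:f4}.

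In the two remaining cases we need one more derivative. We treat them together, putting $d=1$, $s_1=1$, $s_2=0$ and $W_1=V_1(e_1)$ in case~\eqref{it:b}, and $d=2$ in case~\eqref{it:c}.

\begin{lemma} \label{l:tube}
In cases \eqref{it:b} and \eqref{it:c} of Lemma~\ref{l:cases}, the space $\tM$ is of tube type, and $e_{d+1}, \dots, e_r$ can be chosen so that $Tx=s_i\overline{x}$ for $x \in V_{ij}$, $1 \le i \le d<j$.
\end{lemma}
\begin{proof}
Put $h=r-d$ and $m=\dim W_1=ah+b$. If $m=0$, there is nothing to prove, so let $m>0$.

Place the given point at the origin of the bounded domain $\tM \subset V$. Then $M$ is locally a graph $z(x)=x+F(x)N$ over $\cC$. Define $\eta(x) \in N+\cC$ by $\<v,\eta(x)\>=\<v,N\>-dF_x(v_\cC)$. By \eqref{eq:berg}, the Christoffel symbols and their holomorphic derivatives vanish at the origin, so
\[
  z(x)=x+\tfrac12\<x,Tx\>N+O(\|x\|^3), \qquad \eta(x)=N-Tx-\tfrac12Q(x,x)+O(\|x\|^3).
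\]
The function $G(x,y)=\<\cB(z(x),z(y))\eta(y),\eta(x)\>$ is holomorphic in $x$ and antiholomorphic in $y$, and $G(x,x)$ is the squared length of a holomorphic section of the conormal bundle. That bundle is flat, so $G(x,y)=g(x)\overline{g(y)}$ for a holomorphic function $g$. As $G(x,0)=1$, we get $G=1$. Explicitly,
\[
  \<\eta(y),\eta(x)\>-[z(x),z(y),\eta(y),\eta(x)]+\tfrac14\big\<\{z(x)\eta(x)z(x)\},\{z(y)\eta(y)z(y)\}\big\>=1.
\]
The terms of bidegree $(2,2)$ give
\begin{multline} \label{eq:22}
  \tfrac14\<Q(y,y),Q(x,x)\>+\tfrac14\<\{xNx\},\{yNy\}\> = [x,y,Ty,Tx]+\tfrac14\<x,Tx\>\<Ty,y\>[N,N,N,N] \\
  -\tfrac12\<x,Tx\>[N,y,Ty,N]-\tfrac12\<Ty,y\>[x,N,N,Tx].
\end{multline}

On $W_1$ we have $T^2=s_1^2$. Let $x_1, \dots, x_m$ be an orthonormal basis for $W_1$ with $Tx_k=s_1x_k$, and put $Y_k=\{x_ke_1x_k\} \in V_0$. Then $\{x_kNx_k\}=s_1Y_k$ and $\{Nx_kx_k\}=s_1e_1$. So \eqref{eq:dif} gives $Q(x_k,x_k)=-s_1Y_k+2s_1s_2^2f$, where the last term is absent if $d=1$. Substitute $x=x_k$, $y=x_l$ in \eqref{eq:22} and divide by $s_1^2$:
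\[
  \tfrac12\Rea\<Y_k,Y_l\>+s_2^4=[x_k,x_l,x_l,x_k]+\tfrac12(s_1^4+s_2^4)-s_1^2 .
\]
As $s_1^2+s_2^2=1$, this simplifies to
\begin{equation} \label{eq:YY}
  \Rea\<Y_k,Y_l\>=2[x_k,x_l,x_l,x_k]-1.
\end{equation}

We sum this over $k$ and $l$. The space $U=\bc e_1 \oplus W_1 \oplus V_0$ equals $V$ if $d=1$ and $V_0(e_2)$ if $d=2$. By the spectral decomposition and \eqref{eq:peirce}, the trace of $\{xx\,\cdot\}$ on $U$ is $(m+2)\|x\|^2$ for $x \in U$, and the trace of $\{vv\,\cdot\}$ on $W_1$ is $a\|v\|^2$ for $v \in V_0$. Hence
\[
  \sum_{k,l}[x_k,x_l,x_l,x_k]=m(m+2)-m-a\dim V_0 .
\]
Moreover, $\dim V_0=h+\frac12ah(h-1)+bh$, so that $2a\dim V_0=(m-b)(m+b+2-a)$. For $Y=\sum_kY_k$, we obtain from \eqref{eq:YY} and \eqref{eq:ab} that
\begin{equation} \label{eq:Ynorm}
  \|Y\|^2=am+b(b+2-a) \ge am.
\end{equation}

Now choose the rest of the frame so that $Y=\sum_{j>d}y_je_j$, $y_j \ge 0$. The antilinear operator $Ex=\{e_1xY\}$ on $W_1$ is given by $Ex=y_j\overline{x}$ on $V_{1j}$, and is zero on $V_{01}$. Therefore
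\[
  \sum_k\|Ex_k\|^2=a\|Y\|^2, \qquad \sum_k\<Ex_k,x_k\>=\sum_k\<Y,Y_k\>=\|Y\|^2.
\]
The Cauchy--Schwarz inequality gives $\|Y\|^2 \le am$. By \eqref{eq:Ynorm} we have equality, so $Ex_k=ax_k$ for all $k$. It follows that $b=0$, that $y_j=a$ for all $j>d$, and that $Tx=s_1\overline{x}$ on $V_{1j}$.

It remains to find $T$ on $V_{2j}$ when $d=2$. Take $v=\overline{v} \in V_{12}$ and $x=\overline{x} \in V_{1j}$. The vectors $y=\{ve_1x\}=\{e_2vx\}$ span $V_{2j}$ and satisfy $y=\overline{y}$. Also, $\{Nxv\}=0$. So \eqref{eq:dif} gives
\[
  Q(Tv,x)=-(s_1^2y+s_2Ty), \qquad Q(Tx,v)=-s_1y.
\]
As $Tv=v$ and $Tx=s_1x$, we get $y=s_1^2y+s_2Ty$, that is, $Ty=s_2y$.
\end{proof}

Thus in cases \eqref{it:b} and \eqref{it:c} the pair $(N,T)$ is determined by a frame and by the number $s_1$. The same applies to the hypersurfaces of Example~\ref{ex:minor}. The hypersurface $\Sigma_1$ is in case~\eqref{it:b}. The hypersurface $\Sigma_2$ is in case~\eqref{it:c} at its generic points, and every generic value of $s_1$ occurs on it. As $K$ is transitive on frames, Lemma~\ref{l:uniq} shows that $M$ is congruent to an open subset of $\Sigma_1$ or $\Sigma_2$.
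\end{proof}

\section{Contact hypersurfaces}
\label{s:con}

Suppose a real hypersurface $M$ satisfies \eqref{eq:contact} with a constant $\rho$. Then $\xi=iN$ is a principal vector, say $S\xi=\alpha\xi$. The distribution $\cC$ is parallel along $\xi$, and for sections $x,y$ of $\cC$ we have from \eqref{eq:wein}
\begin{equation} \label{eq:br}
  [x,y]=\nabla_xy-\nabla_yx+\rho(\<y,x\>-\<x,y\>)N, \qquad [\xi,y]=\nabla_\xi y+iSy .
\end{equation}
Define an antilinear operator on $\cC$ by $By=\{NyN\}_\cC$. We compute $\tR(x,y)N$ and $\tR(\xi,y)N$ from \eqref{eq:wein} and \eqref{eq:br}, and compare with \eqref{eq:curv}. The $N$-component of the former and the two components of the latter give
\begin{gather}
  T^2+\ve D=\beta, \qquad \text{where } \beta=\rho^2-\alpha\rho, \label{eq:c1} \\
  y(\alpha)=2\ve\Rea\<Z,y\>, \qquad y \in \cC, \label{eq:c2} \\
  \nabla_\xi T=-i(\alpha T+\ve B). \label{eq:c3}
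\end{gather}
The first two equations are essentially in \cite{BS1}. Note that \eqref{eq:c1} is the same as \eqref{eq:ein}, except that $\beta$ is now a function.

\begin{proof}[Proof of Theorem~\ref{t:con}]
Let $M$ be contact. As $n \ge 3$, the function $\rho$ is constant. We choose $N$ so that $\rho>0$.

\begin{lemma} \label{l:reeb}
We have $\xi(\alpha)=0$ and $TZ=(\rho-\alpha)Z$.
\end{lemma}
\begin{proof}
Denote $\nabla_\xi$ by a prime. Since $\on_\xi N=-i\alpha N$, we have $D'=0$, $B'=-2i\alpha B$ and $Z'=-i\alpha Z$. Consider the linear operators $X=i(TB-BT)$ and $Y=TB+BT$. By \eqref{eq:c3},
\[
  (T^2)'=\ve X, \qquad X'=2\ve B^2-\alpha Y, \qquad Y'=\alpha X, \qquad (B^2)'=0.
\]
By \eqref{eq:c1}, the operator $X=-\ve\rho\alpha'$ is a scalar.

Suppose that $\alpha' \ne 0$ on an open set. There $X''=-\alpha'Y-\alpha^2X$ shows that $Y$ is a scalar. Then $B^2$ is a scalar, and $TB=\frac12(Y-iX)$ is a nonzero scalar. Hence $T^2$ is a scalar, and so is $D$.

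If $r \ge 3$, this means that the numbers $s_i^2+s_j^2$, $i \ne j$, are all equal. If $r=2$, it means that $4s_1^2s_2^2=1$. In both cases $s_1=\dots=s_r$, so $Z=0$. Then $\alpha$ is constant along $\cC$ by \eqref{eq:c2}, and $\alpha'=0$ by \eqref{eq:br}. This is a contradiction.

So $\xi(\alpha)=0$, and therefore $\xi(y(\alpha))=[\xi,y](\alpha)$. By \eqref{eq:c2} and \eqref{eq:br}, this reads $\Rea\<-i\alpha Z,y\>=\Rea\<Z,iSy\>$ for all $y \in \cC$. Thus $S(iZ)=\alpha iZ$, which is equivalent to $TZ=(\rho-\alpha)Z$.
\end{proof}

\begin{lemma} \label{l:Z}
The vector $Z$ is identically zero.
\end{lemma}
\begin{proof}
Suppose $Z \ne 0$ on an open set, and put $t=\rho-\alpha$. By Lemma~\ref{l:reeb} and \eqref{eq:c1}, $DZ=\la Z$, where
\begin{equation} \label{eq:t}
  t(\rho-t)=\ve\la.
\end{equation}
Then the span of $N$ and $Z$ is invariant under $\{NN\,\cdot\}$, so $N$ has exactly two distinct nonzero spectral values. On a smaller open set,
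\[
  N=\cos\theta\,\frac{c_1}{\sqrt{k_1}}+\sin\theta\,\frac{c_2}{\sqrt{k_2}}, \qquad Z=\zeta f, \qquad f=-\sin\theta\,\frac{c_1}{\sqrt{k_1}}+\cos\theta\,\frac{c_2}{\sqrt{k_2}} .
\]
Put $\mu=k_1^{-1}+k_2^{-1}$ and $v=\sin^2\theta$. By \eqref{eq:peirce},
\[
  \zeta=(\mu v-k_1^{-1})\sin 2\theta, \qquad \la=2\mu v(1-v).
\]
We have $f(\theta)=-(\rho+t)$ by Lemma~\ref{l:strat}, and $f(t)=-2\ve\zeta \ne 0$ by \eqref{eq:c2}. In particular, $t$ is not constant, and so by \eqref{eq:t} the values of $v$ fill an interval.

Differentiating \eqref{eq:t} along $f$ we get $(\rho-2t)(\mu v-k_1^{-1})=\mu(\rho+t)(1-2v)$, that is,
\[
  (k_1^{-1}-k_2^{-1})\,t=\rho\,(2k_1^{-1}+k_2^{-1}-3\mu v).
\]
So $k_1 \ne k_2$, and $t$ is an affine function of $v$. Then \eqref{eq:t} is an identity between polynomials in $v$. At $v=0$ it says that $t=\rho(2k_2+k_1)/(k_2-k_1)$ equals $0$ or $\rho$, which is false.
\end{proof}

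It follows that $\alpha$ is constant and that $N$ is a multiple of a tripotent $e$. By Lemma~\ref{l:strat}, $S$ vanishes on $V_0(e)$ and on $A'(e)$. But $S(iy)=i(2\rho y-Sy)$ for $y \in \cC$. So $V_0(e)=0$, that is, $e$ is maximal, and $S=2\rho$ on $iA'(e)$.

We now rescale the metric so that maximal tripotents have unit length. Then $N=e$, and equation \eqref{eq:c1} keeps its form. On $A'(e) \ne 0$ we have $T^2=\rho^2$ and $D=2$, which gives $\alpha=-2\ve/\rho$. On $V_1(e)$ it then gives $T^2=\rho^2+\ve$.

So the shape operator and the Jacobi operator $\tR_N=\tR(\cdot,N)N$ have the following common eigenspaces, where $V_1(e)=V^+ \oplus V^-$ and $V^-=iV^+$.
\begin{equation} \label{eq:table}
\begin{array}{c|ccccc}
   & \br\xi & A'(e) & iA'(e) & V^+ & V^- \\ \hline
  \tR_N & 4\ve & 0 & 4\ve & \ve & \ve \\
  S & -2\ve/\rho & 0 & 2\rho & \rho+\sqrt{\rho^2+\ve} & \rho-\sqrt{\rho^2+\ve}
\end{array}
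\end{equation}
Consider the maps $\Phi_s(x)=\exp_x(sN)$. Their differentials are given by the Jacobi fields with $F(0)=y$ and $\dot F(0)=-Sy$. There are three cases.

\smallskip

First suppose that $\ve=1$, or that $\ve=-1$ and $\rho>1$. Write $\rho=\cot 2s_0$, $s_0 \in (0,\frac{\pi}{4})$, or $\rho=\coth 2s_0$ respectively. For $\ve=1$, the last row of \eqref{eq:table} becomes
\[
  -2\tan 2s_0, \quad 0, \quad 2\cot 2s_0, \quad \cot s_0, \quad -\tan s_0 .
\]
For $\ve=-1$, replace $\cot$ by $\coth$ and $-\tan$ by $\tanh$.

Solving the Jacobi equations we find that $F(s_0)=0$ for $y \in iA'(e) \oplus V^+$. For a nonzero $y \in \br\xi \oplus A'(e) \oplus V^-$ we find $F(s_0) \ne 0$ and $\dot F(s_0)=0$. Hence $\Phi_{s_0}$ has constant rank $n$, and its image is locally a Lagrangian submanifold $P$.

The shape operator of $P$ vanishes for every normal which is tangent to a geodesic $s \mapsto \Phi_s(x)$. These normals fill an open subset of the unit normal sphere, so $P$ is totally geodesic. Thus $P$ is a part of a real form. Its Jacobi operator in the direction of the parallel translate of $\xi$ has only the eigenvalues $4\ve$ and $\ve$ on the orthogonal complement, so $P$ has rank one. By the classification of real forms \cite{Leu,Tak}, those of rank one in the spaces of rank at least two are the ones listed in \eqref{it:rf}. As $M$ is connected, it lies on the tube of radius $s_0$ around one of them.

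Next suppose that $\ve=-1$ and $\rho<1$. Then $V_1(e)=0$, as $T^2 \ge 0$. Write $\rho=\tanh 2s_0$, so that $\alpha=2\coth 2s_0$. Now $F(s_0)=0$ for $y=\xi$, while $F(s_0) \ne 0$ and $\dot F(s_0)=0$ for nonzero $y \in \cC$. As above, $M$ lies on a tube around a totally geodesic complex hypersurface. That hypersurface has $D=2$, so it satisfies \eqref{eq:ein} with $\beta \ne 0$. By Theorem~\ref{t:ein} we are in case~\eqref{it:cq}.

Finally, suppose that $\ve=-1$ and $\rho=1$. Then $S=(-\tR_N)^{1/2}$, so all the fields $F$ are bounded for $s \ge 0$. The normal geodesics of $M$ are therefore mutually asymptotic, and $M$ lies on a horosphere. This is case~\eqref{it:horo}.

\smallskip

For the converse, it suffices to check that the shape operator of each hypersurface in the list is given by \eqref{eq:table}. For a horosphere it is $(-\tR_N)^{1/2}$, as required.

For $Q^{n-1*} \subset Q^{n*}$, the unit normals are maximal tripotents by Lemma~\ref{l:cases}\eqref{it:a}, and the tangent space is $A'(e) \oplus iA'(e)$. The Jacobi equations then give \eqref{eq:table}.

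Let $U$ be a normal space of a real form of rank one, and let $N \in U$ be a unit vector. The space $U$ is closed under the triple product, and $\tR_N$ has no kernel on $U \cap N^\perp$. The vector $\{NNN\} \in U$ lies in a common flat with $N$, so $N$ is a multiple of a tripotent $e$. Each space $V_j(e)$ is the complexification of its intersection with $U$, and $U \cap V_2(e)$ is invariant under the involution of $V_2(e)$. As $\tR_N$ vanishes on $V_0(e) \oplus A(e)$, we get $V_0(e)=0$ and $U \cap V_2(e)=\br N \oplus iA'(e)$. The Jacobi equations again give \eqref{eq:table}, with $V^+=U \cap V_1(e)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
On a Levi-flat Hopf hypersurface, \eqref{eq:c1} holds with $\beta=0$. So the leaves of $\cC$ are complex hypersurfaces which satisfy \eqref{eq:ein} with $\beta=0$. By Lemmas~\ref{l:cases} and~\ref{l:tube}, the space $\tM$ is non-compact and of tube type.

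Conversely, in such a space consider the pluriharmonic function $\psi=\arg\Delta_1$. Its level set $\psi=\frac{\pi}{2}$ is Levi-flat, and $\|d\psi\|$ is a nonzero constant on it by Example~\ref{ex:minor}. Hence $\mathrm{Hess}\,\psi(iN,ix)=-\mathrm{Hess}\,\psi(N,x)=0$ for all $x \in \cC$, and so $iN$ is a principal vector.
\end{proof}

\end{document}
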